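\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemmax}[theoremx]{Lemma}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\one}{\mathbf 1}
\newcommand{\prin}{\varphi_{\mathrm{prin}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\WD}{WD}

\title{Orthogonal root numbers by enlarging the center}
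\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schwein's formula for the orthogonal root numbers of an $L$-parameter, which contains a conjecture of Gross and Reeder. After enlarging the center of the group, we add a character and its inverse to the given representation so that its restriction to the dual group lifts to the spin group. The root number then no longer depends on the parameter, and the added summands account for the central character. The parameter need not be tempered.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The root number $\omega(\rho)$ of a Weil--Deligne representation $\rho$ of a local field $k$ is the central value of its $\varepsilon$-factor. Already for characters it is a normalized Gauss sum, and in general it has no simple description. Orthogonal representations of determinant one are an exception. Their root numbers are signs, and Deligne showed that the sign records whether the representation lifts to the spin group \cite{Del}.

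Now let $G$ be a quasi-split reductive $k$-group and $r$ an orthogonal representation of ${}^LG$. One would like to know how $\omega(\varphi,r)=\omega(r\circ\varphi)$ varies with the $L$-parameter $\varphi$. The answer involves Langlands's character $\chi_\varphi$ of the center of $G$, a central element $z_r$ of order at most two built from the weights of $r$, and the principal parameter $\prin$. Gross and Reeder conjectured it for the adjoint representation and discrete parameters \cite[Conjecture~8.3]{GR}, and proved their conjecture for split $G$. Schwein proved it for every $G$, every $r$, and every tempered parameter \cite[Theorem~A]{Sch}. Lapid had earlier obtained a counterpart for generic representations of certain classical groups \cite{Lap}.

The purpose of this article is to give a simpler proof of Schwein's theorem. The proof makes no use of temperedness, so we drop that hypothesis.

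\begin{theoremx}\label{thm:main}
For every orthogonal representation $r$ of ${}^LG$ and every $L$-parameter $\varphi\colon\WD_k\to{}^LG$,
\[
\frac{\omega(\varphi,r)}{\omega(\prin,r)}=\chi_\varphi(z_r).
\]
\end{theoremx}

Two cases are easy. First, suppose that $r$ has determinant one and that $r|_{\widehat G}$ lifts to the spin group. Because $\widehat G$ is connected, either every $r\circ\varphi$ lifts or none does, so by Deligne's theorem the root number is independent of $\varphi$. Second, suppose that $r=\hat\nu\oplus\hat\nu^{-1}$, where $\hat\nu$ is the character dual to a central cocharacter $\nu$ of $G$. Then the functional equation gives $\omega(\varphi,r)=\chi_\varphi(\nu(-1))$.

Our observation is that these two cases suffice. The definition of $\chi_\varphi$ already requires us to embed $G$ in a group with larger center, and we are free to choose that group so that $z_r=\nu(-1)$ for a central cocharacter $\nu$ defined over $k$. Then
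\[
r\oplus\det r\oplus\hat\nu\oplus\hat\nu^{-1}
\]
falls under the first case, and the theorem follows.

Schwein, extending the argument of Gross and Reeder, instead computes the obstruction to lifting as a cohomology class. He proves an identity in the Borel cohomology of ${}^LG$, and to interpret its terms he compares Borel cohomology with the cohomology of classifying spaces and studies $\mathrm H^2$ and $\mathrm H^3$ of the Weil group with coefficients in lattices. We make the obstruction on $\widehat G$ vanish, and so need none of this. Our arithmetic inputs are among his: the standard formulas for root numbers, the definition of $\chi_\varphi$, and Deligne's theorem, which we quote only for representations with finite image.

The individual tools are known. Lemma~\ref{lem:key} is a form of the lifting criterion for semidirect products of Ganguly and Joshi \cite[\S3]{GJ}, and it takes the place of \cite[Lemma~B]{Sch}. Lemma~\ref{lem:weights} is the usual criterion in terms of weights \cite{PR,JS}. Gan, Gross, and Prasad combine Deligne's theorem with a related fact, that the spin cover of a Siegel Levi subgroup extracts a square root of the determinant \cite[\S5]{GGP}. For $r=\Ad$, our enlargement of $G$ is the construction that, applied to $\widehat G$, yields the $C$-group of Buzzard and Gee \cite[\S5]{BG}. What I have not found elsewhere is the reduction of Theorem~\ref{thm:main} to the two cases above.

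Section~\ref{sec:spin} proves the two lifting lemmas. Section~\ref{sec:root} states Deligne's theorem and extends it to all representations of the Weil group. Section~\ref{sec:center} defines $\chi_\varphi$ and $z_r$ and enlarges the center. Section~\ref{sec:synth} proves Theorem~\ref{thm:main}.

\subsection{Notational conventions}

Let $k$ be any local field, $W_k$ its Weil group, and $\|\cdot\|\colon W_k\to\RR_{>0}$ the norm. We identify characters of $W_k$ and of $k^\times$ by class field theory. For $k$ archimedean, $\WD_k=W_k$. For $k$ nonarchimedean, $\WD_k=W_k\times\SL_2(\CC)$, and we write $I_k$ for the inertia group and $F$ for a geometric Frobenius element.

The group $G$ is connected and quasi-split, with center $Z$, and ${}^LG=\widehat G\rtimes W_k$. Let $T$ be a maximal $k$-torus in a Borel $k$-subgroup, so that $X_*(T)=X^*(\widehat T)$ as Galois modules. All that we need to know about $\prin$ is that its restriction to $W_k$ is $w\mapsto1\rtimes w$.

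Representations are complex, finite-dimensional, continuous, and algebraic on $\widehat G$ and on $\SL_2(\CC)$. They need not be bounded or semisimple.

Fix a nontrivial additive character $\psi$ of $k$ and put $\omega(\rho)=\varepsilon(\frac12,\rho,\psi)$, computed with the self-dual measure. This includes the normalization of \cite{GR,Sch}. We use the following facts about representations $\rho$ of $W_k$ \cite[\S3]{Tate}. The root number is multiplicative in short exact sequences, $\omega(\one)=1$, the function $s\mapsto\omega(\rho\otimes\|\cdot\|^s)$ is continuous, $\omega(\rho)$ is independent of $\psi$ if $\det\rho=\one$, and
\begin{equation}\label{eq:fe}
\omega(\rho)\,\omega(\rho^\vee)=(\det\rho)(-1).
\end{equation}

The letter $V$ denotes a nondegenerate complex quadratic space. Adding trivial summands to $r$ does not affect Theorem~\ref{thm:main}, so we always assume $\dim V\geq3$.

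\section{Spin lifting}\label{sec:spin}

The universal cover of $\SO(V)$ is $\Spin(V)$, with kernel $\{\pm1\}$. Call a continuous homomorphism to $\SO(V)$ \emph{spinorial} if it lifts to a continuous homomorphism to $\Spin(V)$. This section gives two criteria for spinoriality. Both rely on uniqueness of lifts: two continuous lifts of the same map on a connected space are equal if they agree at one point.

\subsection{The key lemma}

Let a topological group $W$ act continuously on a topological group $H$. A \emph{section} is a continuous homomorphism $W\to H\rtimes W$ that splits the projection to $W$.

\begin{lemmax}\label{lem:key}
Suppose that $H$ is connected, and let $f\colon H\rtimes W\to\SO(V)$ be a continuous homomorphism whose restriction to $H$ is spinorial. If $f\circ\varphi$ is spinorial for one section $\varphi$, then it is spinorial for every section.
\end{lemmax}

\begin{proof}
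Let $\tilde f$ lift $f|_H$ and let $s$ lift $f\circ\varphi$. For each $w\in W$,
\[
s(w)\,\tilde f(h)\,s(w)^{-1}=\tilde f\bigl(\varphi(w)\,h\,\varphi(w)^{-1}\bigr)\qquad(h\in H),
\]
because the two sides lift the same function of $h$ and agree at $h=1$. Hence $h\varphi(w)\mapsto\tilde f(h)s(w)$ is a continuous homomorphism $H\rtimes W\to\Spin(V)$ that lifts $f$. Compose it with any other section.
\end{proof}

\subsection{Lifting criterion}

Let $\gamma\colon S^1\to\SO(V)$ be a continuous homomorphism with nonzero weights $\pm n_1,\dots,\pm n_m$. It is a product of rotations in $m$ orthogonal planes, making $n_l$ turns in the $l$th plane. One full turn in a plane generates $\pi_1(\SO(V))=\ZZ/2$. So if $\tilde\gamma\colon\RR\to\Spin(V)$ is the one-parameter subgroup lifting $\theta\mapsto\gamma(e^{i\theta})$, then
\begin{equation}\label{eq:loop}
\tilde\gamma(2\pi)=(-1)^{n_1+\dots+n_m}.
\end{equation}

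Now let $H$ be a connected complex reductive group with maximal torus $S$, and let $f\colon H\to\SO(V)$ be algebraic. List the nonzero weights of $f$, with multiplicity, as $\pm\varpi_1,\dots,\pm\varpi_m$, and put
\[
\lambda_f=\varpi_1+\dots+\varpi_m\in X^*(S).
\]
The class of $\lambda_f$ modulo $2X^*(S)$ does not depend on the choice of signs.

\begin{lemma}\label{lem:weights}
The character $\lambda_f$ pairs evenly with every coroot of $H$. If $\lambda_f\in2X^*(S)$, then $f$ is spinorial.
\end{lemma}

\begin{proof}
For $\gamma\in X_*(S)$, the loop $f\circ\gamma|_{S^1}$ has class $\langle\lambda_f,\gamma\rangle$ in $\ZZ/2$, by \eqref{eq:loop}. A coroot factors through the simply connected group $\SL_2(\CC)$, which gives the first claim. The loops $\gamma|_{S^1}$ generate $\pi_1(H)$ \cite[\S4.6]{Bou}. So if $\lambda_f\in2X^*(S)$, then $f$ kills $\pi_1(H)$ and has a continuous lift taking $1$ to $1$. This lift is a homomorphism by uniqueness of lifts on $H\times H$.
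\end{proof}

\section{Orthogonal root numbers}\label{sec:root}

This section puts Deligne's theorem in the form we need and then disposes of the $\SL_2$ factor of the Weil--Deligne group.

\subsection{Deligne's theorem}

\begin{theorem}[Deligne {\cite[Th\'eor\`eme~1.5]{Del}}]\label{thm:deligne}
Let $k$ be nonarchimedean and let $\rho\colon W_k\to\SO(V)$ be a representation with finite image. Then $\omega(\rho)=1$ if $\rho$ is spinorial, and $\omega(\rho)=-1$ otherwise.
\end{theorem}

Such a $\rho$ is a Galois representation. Deligne expresses the result through the second Stiefel--Whitney class of $\rho$, which for determinant one is the obstruction to lifting to the spin group; see also \cite{PR}. He treats real representations of Weil groups as well \cite[Proposition~5.2]{Del}. We want to allow unbounded representations, so we deduce the general case directly from Theorem~\ref{thm:deligne}.

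\begin{proposition}\label{prop:weil}
Let $k$ be any local field and $\rho\colon W_k\to\SO(V)$ any representation. Then $\omega(\rho)=1$ if $\rho$ is spinorial, and $\omega(\rho)=-1$ otherwise.
\end{proposition}

\begin{proof}
Given $X\in\mathfrak{so}(V)$ commuting with $\rho(W_k)$, consider the representations
\[
\rho_t(w)=\exp(-t\log\|w\|\cdot X)\,\rho(w)\qquad(t\in\RR).
\]
By \eqref{eq:fe}, $\omega(\rho_t)=\pm1$. If $V_c$ is the generalized $c$-eigenspace of $X$, then $\rho_t$ has the same composition factors as $\bigoplus_c\rho|_{V_c}\otimes\|\cdot\|^{-tc}$. So $\omega(\rho_t)$ is continuous in $t$, hence constant. Spinoriality of $\rho_t$ is also independent of $t$, by Lemma~\ref{lem:key} applied to the map $(x,w)\mapsto\exp(xX)\rho(w)$ on $\RR\times W_k$. We may therefore replace $\rho$ by $\rho_1$.

\smallskip
\emph{The nonarchimedean case.} Since $\rho(I_k)$ is finite, some $\rho(F^n)$ with $n\geq1$ centralizes $\rho(W_k)$. The Zariski closure $A$ of the group it generates is commutative and also centralizes $\rho(W_k)$. After replacing $n$ by a multiple, $\rho(F^n)$ lies in $A^\circ=\exp(\Lie A)$. Choose $X\in\Lie A$ with $\rho_1(F^n)=1$. Then $\rho_1$ has finite image, and Theorem~\ref{thm:deligne} applies.

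\smallskip
\emph{The complex case.} For either archimedean field, $\RR_{>0}$ is central in $W_k$, so we can choose $X$ to make $\rho_1$ trivial on it. Thus we may assume that $\rho$ is trivial on $\RR_{>0}$. If $k=\CC$, then $\rho$ is a representation of $S^1$, with nonzero weights $\pm n_1,\dots,\pm n_m$, say. By \eqref{eq:fe}, $\omega(\rho)=(-1)^{n_1+\dots+n_m}$, and \eqref{eq:loop} gives the claim.

\smallskip
\emph{The real case.} The compact group $W_\RR/\RR_{>0}$ is generated by $S^1$ and an element $j$, subject to $jzj^{-1}=\bar z$ and $j^2=-1$. Its irreducible representations are $\one$, $\sgn$, and $\tau_n=\Ind_{\CC^\times}^{W_\RR}(z/|z|)^n$ for $n\geq1$. For $\psi(x)=e^{2\pi ix}$ their root numbers are $1$, $i$, and $i^{n+1}$ \cite[\S3]{Kna}.

For odd $n$, the representation $\tau_n$ is symplectic, and hence so is its multiplicity space in $V$. These $\tau_n$ therefore make up an orthogonal summand $U\oplus U^\vee$ of $V$, where $U$ and $U^\vee$ are isotropic subrepresentations of determinant one. Replace the action on this summand by the trivial action. This does not change the root number, by \eqref{eq:fe}. Nor does it change spinoriality: apply Lemma~\ref{lem:key} to $\SL(U)\times W_\RR$, with the simply connected group $\SL(U)$ acting on $U\oplus U^\vee$ and $W_\RR$ acting on the orthogonal complement. We are left with
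\[
\rho=\one^{\oplus a}\oplus\sgn^{\oplus b}\oplus\tau_{2n_1}\oplus\dots\oplus\tau_{2n_m}.
\]
Now $\rho(j)$ is an involution of determinant one, so the dimension $b+m$ of its $(-1)$-eigenspace is even. Write $b+m=2d$ and $N=n_1+\dots+n_m$. Then $\omega(\rho)=(-1)^{d+N}$.

On $S^1$ we have $\rho(z)=\gamma(z^2)$, where $\gamma$ has nonzero weights $\pm n_l$. By \eqref{eq:loop}, $\rho|_{S^1}$ has a lift $s$, necessarily unique, and $s(-1)=(-1)^N$. The element $\rho(j)$ is a half turn in $d$ orthogonal planes, so by \eqref{eq:loop} both of its lifts $J$ satisfy $J^2=(-1)^d$. Uniqueness of lifts gives $Js(z)J^{-1}=s(\bar z)$. Hence $\rho$ is spinorial exactly when $J^2=s(-1)$, that is, when $d+N$ is even.
\end{proof}

\subsection{Restriction to the Weil group}

The following fact is from \cite[\S2.3]{GR}. We recall its proof.

\begin{lemma}\label{lem:sl2}
If $\rho$ is an orthogonal representation of $\WD_k$, then $\omega(\rho)=\omega(\rho|_{W_k})$.
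\end{lemma}

\begin{proof}
We may assume that $k$ is nonarchimedean. Write $\rho=\bigoplus_n\sigma_n\otimes\Sym^n$, where the $\sigma_n$ are representations of $W_k$. By definition \cite[\S5]{GGP},
\[
\omega(\rho)=\prod_n\omega(\sigma_n)^{n+1}\det\bigl(-F\mid\sigma_n^{I_k}\bigr)^n
=\omega(\rho|_{W_k})\prod_n\det\bigl(-F\mid\sigma_n^{I_k}\bigr)^n.
\]
The representation $\sigma_n$ is orthogonal for even $n$ and symplectic for odd $n$. The same holds for $\sigma_n^{I_k}$, since inertia acts through a finite group. So the determinant is $\pm1$ for even $n$ and $1$ for odd $n$.
\end{proof}

\section{Central characters}\label{sec:center}

In this section we define the right side of Theorem~\ref{thm:main} and rewrite it as the value at $-1$ of a character of $k^\times$.

\subsection{Langlands's character}\label{sec:chi}

We recall the definition of $\chi_\varphi$ from \cite[10.1]{Bor}, which is the one used in \cite{Sch}. It depends only on the restriction of $\varphi$ to $W_k$.

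Call an embedding $G\subseteq G_1$ of connected reductive $k$-groups \emph{admissible} if the two groups have the same derived group and the center $Z_1$ of $G_1$ is a torus. One can obtain such an embedding by placing $Z$ in a torus $Z_1$ and taking $G_1=(G\times Z_1)/Z$. The parameter $\varphi$ lifts along the dual map ${}^LG_1\to{}^LG$ to a parameter $\varphi_1$ (see also \cite{Lab}). The image of $\varphi_1$ under ${}^LG_1\to{}^LZ_1$ determines a character $\chi_{\varphi_1}$ of $Z_1(k)$, by the Langlands correspondence for tori. The restriction of this character to $Z(k)$ is independent of the choices of $G_1$ and $\varphi_1$, and it is by definition $\chi_\varphi$.

A $k$-homomorphism $\nu\colon\Gm\to Z_1$ is dual to a $W_k$-invariant character $\widehat G_1\to\widehat Z_1\to\CC^\times$. Extend it to a character $\hat\nu$ of ${}^LG_1$ that is trivial on $W_k$. Its weight on $\widehat T_1$, where $T_1=TZ_1$, is $\nu\in X_*(T_1)=X^*(\widehat T_1)$. The correspondence for tori is functorial, and for $\Gm$ it is class field theory. Hence
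\begin{equation}\label{eq:cft}
(\hat\nu\circ\varphi_1)(-1)=\chi_{\varphi_1}(\nu(-1)).
\end{equation}

\subsection{The involution}

Let $r\colon{}^LG\to\mathrm O(V)$ be a representation. Since $\widehat G$ is connected, $r(\widehat G)\subseteq\SO(V)$. Let $\lambda_r\in X^*(\widehat T)=X_*(T)$ be the sum of weights attached to $r|_{\widehat G}$ in Section~\ref{sec:spin}. Following \cite{Sch}, put
\[
z_r=\lambda_r(-1).
\]
The restriction of $\lambda_r$ to the group scheme $\mu_2\subset\Gm$ depends only on $\lambda_r$ modulo $2X_*(T)$. This class is Galois-invariant because $r(W_k)$ permutes the weight spaces, so the restriction is defined over $k$. The roots of $G$ are the coroots of $\widehat G$, so by Lemma~\ref{lem:weights} they are trivial on $\lambda_r(\mu_2)$. Thus $\lambda_r$ restricts to a $k$-homomorphism $\mu_2\to Z$. In particular, $z_r\in Z(k)$ and $z_r^2=1$.

\begin{lemma}\label{lem:enlarge}
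There are an admissible embedding $G\subseteq G_1$ and a $k$-homomorphism $\nu\colon\Gm\to Z_1$ such that $\lambda_r+\nu\in2X_*(T_1)$. In particular, $\nu(-1)=z_r$.
\end{lemma}

\begin{proof}
Form the central quotient
\[
G'=(G\times\Gm)\big/\{(\lambda_r(t),t):t\in\mu_2\}.
\]
It contains $G$ and has the same derived group. Choose an admissible embedding $G'\subseteq G_1$, and let $\nu(t)$ be the image of $(1,t)$. Then $G\subseteq G_1$ is admissible and $\nu$ is central. By construction the cocharacter $\lambda_r+\nu$ is trivial on $\mu_2$, so it is divisible by $2$.
\end{proof}

\section{Synthesis}\label{sec:synth}

We now prove the theorem and relate it to two earlier statements.

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:sl2}, we may restrict $\varphi$ and $\prin$ to $W_k$. Take $G_1$ and $\nu$ from Lemma~\ref{lem:enlarge} and lift $\varphi$ to $\varphi_1\colon W_k\to{}^LG_1$. The parameter $\prin$ lifts to $\varphi_0(w)=1\rtimes w$. Inflate $r$ to ${}^LG_1$; its weights are unchanged under the inclusion $X_*(T)\subseteq X_*(T_1)$. Put
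\[
R=r\oplus\det r\oplus\hat\nu\oplus\hat\nu^{-1}.
\]
This is an orthogonal representation of ${}^LG_1$ of determinant one, in which the last two summands form a hyperbolic plane.

The character $\det r$ is trivial on $\widehat G_1$, so $\lambda_R\equiv\lambda_r+\nu\equiv0$ modulo $2X^*(\widehat T_1)$. By Lemma~\ref{lem:weights}, $R|_{\widehat G_1}$ is spinorial. By Lemma~\ref{lem:key}, $R\circ\varphi_1$ is spinorial if and only if $R\circ\varphi_0$ is. Proposition~\ref{prop:weil} then gives
\[
\omega(R\circ\varphi_1)=\omega(R\circ\varphi_0).
\]

Expand both sides. The summand $\det r$ contributes the same factor to each, again because it is trivial on $\widehat G_1$. The hyperbolic plane contributes $1$ on the right. On the left, by \eqref{eq:fe} and \eqref{eq:cft}, it contributes
\[
(\hat\nu\circ\varphi_1)(-1)=\chi_{\varphi_1}(\nu(-1))=\chi_\varphi(z_r).
\]
Hence $\omega(\varphi,r)\,\chi_\varphi(z_r)=\omega(\prin,r)$. Since $\chi_\varphi(z_r)=\pm1$, this is the theorem. \qed

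\subsection{Two special cases}

For $r=\Ad$ we may take $\lambda_r$ to be the sum of the positive coroots of $G$. Then $z_r$ is the involution of Gross and Reeder, and Theorem~\ref{thm:main} gives their conjecture.

At the other extreme, let $G$ be the norm-one torus of a separable quadratic extension $E/k$ with quadratic character $\eta$, and let $r\colon{}^LG\to\mathrm O_2(\CC)$ be the standard representation. Here $z_r=-1$, and we may take $G_1=G'=\Res_{E/k}\Gm$, with $\nu$ the inclusion of the scalars. The lift $\varphi_1$ corresponds to a character $\theta$ of $E^\times$. Writing $\theta^c$ for its Galois conjugate, the theorem reads
\[
\omega\bigl(\Ind_{W_E}^{W_k}(\theta/\theta^c)\bigr)=\theta(-1)\,\omega(\eta),
\]
in agreement with the formula of Fr\"ohlich and Queyrut \cite{FQ}.

\begin{thebibliography}{GGP}

\bibitem[Bor]{Bor}
A. Borel, \emph{Automorphic $L$-functions}, Proc. Sympos. Pure Math. \textbf{33}, Part 2, Amer. Math. Soc., 1979, 27--61.

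\bibitem[Bou]{Bou}
N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitre 9}, Masson, 1982.

\bibitem[BG]{BG}
K. Buzzard and T. Gee, \emph{The conjectural connections between automorphic representations and Galois representations}, London Math. Soc. Lecture Note Ser. \textbf{414}, 2014, 135--187.

\bibitem[Del]{Del}
P. Deligne, \emph{Les constantes locales de l'\'equation fonctionnelle de la fonction $L$ d'Artin d'une repr\'esentation orthogonale}, Invent. Math. \textbf{35} (1976), 299--316.

\bibitem[FQ]{FQ}
A. Fr\"ohlich and J. Queyrut, \emph{On the functional equation of the Artin $L$-function for characters of real representations}, Invent. Math. \textbf{20} (1973), 125--138.

\bibitem[GGP]{GGP}
W. T. Gan, B. H. Gross, and D. Prasad, \emph{Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque \textbf{346} (2012), 1--109.

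\bibitem[GJ]{GJ}
J. Ganguly and R. Joshi, \emph{Spinorial representations of orthogonal groups}, J. Lie Theory \textbf{31} (2021), 265--286.

\bibitem[GR]{GR}
B. H. Gross and M. Reeder, \emph{Arithmetic invariants of discrete Langlands parameters}, Duke Math. J. \textbf{154} (2010), 431--508.

\bibitem[JS]{JS}
R. Joshi and S. Spallone, \emph{Spinoriality of orthogonal representations of reductive groups}, Represent. Theory \textbf{24} (2020), 435--469.

\bibitem[Kna]{Kna}
A. W. Knapp, \emph{Local Langlands correspondence: the Archimedean case}, Proc. Sympos. Pure Math. \textbf{55}, Part 2, Amer. Math. Soc., 1994, 393--410.

\bibitem[Lab]{Lab}
J.-P. Labesse, \emph{Cohomologie, $L$-groupes et fonctorialit\'e}, Compositio Math. \textbf{55} (1985), 163--184.

\bibitem[Lap]{Lap}
E. Lapid, \emph{On the root number of representations of orthogonal type}, Compos. Math. \textbf{140} (2004), 274--286.

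\bibitem[PR]{PR}
D. Prasad and D. Ramakrishnan, \emph{Lifting orthogonal representations to spin groups and local root numbers}, Proc. Indian Acad. Sci. Math. Sci. \textbf{105} (1995), 259--267.

\bibitem[Sch]{Sch}
D. Schwein, \emph{Orthogonal root numbers of tempered parameters}, arXiv:2107.02360 (2021).

\bibitem[Tate]{Tate}
J. Tate, \emph{Number theoretic background}, Proc. Sympos. Pure Math. \textbf{33}, Part 2, Amer. Math. Soc., 1979, 3--26.

\end{thebibliography}

\end{document}
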